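\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\e{\mbox{\normalfont e}}

\begin{document}

\title[The constant in the Besicovitch covering theorem]{Bounds for the constant in the Besicovitch covering theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F\"uredi and Loeb \cite{FL} determined the number of families of disjoint balls that the known proofs of the Besicovitch covering theorem require. In a normed space of dimension $d$ it is at most $5^d$, and it equals $5^d$ for cubes. We prove that the true constant has a smaller exponential order: for every norm, $((3+\sqrt{17})/2)^d=(3.561\ldots)^d$ families suffice, up to a factor polynomial in $d$. For cubes, and for norms close to that of the cube, the base can be lowered to $3$, and for some of these norms $3$ is optimal. On the other hand, every norm requires at least $2^d$ families. The method also lowers the base in the bound for the chromatic number of minimum-distance graphs from $3$ to $1+\sqrt2$.
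\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\real^d,\|\cdot\|)$ be a normed space, and write $B(x,r)$ for its closed ball with centre $x$ and radius $r$. Suppose that $A\subset X$ and that $r:A\to(0,\infty)$ is a bounded function. The covering theorem of A.S. Besicovitch \cite{Besicovitch}, extended to general norms by A.P. Morse \cite{Morse}, provides subfamilies $\mathcal B_1,\dots,\mathcal B_N$ of $\{B(x,r(x)):x\in A\}$, each formed by pairwise disjoint balls, such that
\begin{equation}\label{cover}
A\subset\bigcup_{i=1}^N\ \bigcup_{B\in\mathcal B_i}B,
\end{equation}
with $N$ depending only on $X$. We call $\beta(X)$ the least $N$ that works for all $A$ and $r$, and $\beta_d$ the supremum of $\beta(X)$ over the spaces of dimension $d$.

\bigskip

No measure appears in (\ref{cover}), and this makes the theorem the basic tool for the differentiation of arbitrary Radon measures (see \cite[Chapter 2]{Mattila}). For instance, whatever the measure, one of the disjoint families $\mathcal B_i$ covers at least a proportion $1/\beta(X)$ of the mass of $A$. It is therefore natural to ask how $\beta(X)$ grows with the dimension. The constant is $2$ on the line, but little is known about its value in higher dimensions; see \cite{Zhang}.

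\bigskip

The standard proof selects the balls roughly in order of decreasing size, and places each one in a family that contains none of the earlier balls meeting it. Z. F\"uredi and P.A. Loeb \cite{FL} showed that the best constant for this argument is the largest number of points in $B(0,2)$, one of them the origin, with mutual distances at least $1$. Comparing volumes, they obtained
\begin{equation}\label{five}
\beta_d\leq 5^d.
\end{equation}
For the maximum norm their packing number is exactly $5^d$, as the set $\{-2,\dots,2\}^d$ shows. The Euclidean case was also studied by J.M. Sullivan \cite{Sullivan}, who used bounds for spherical codes to estimate the packing number by $(2.641+o(1))^d$. Its value in the Euclidean plane is $19$, by earlier work of E.R. Reifenberg \cite{Reifenberg} and of P. Bateman and P. Erd\H os \cite{BE}. As far as we know, the base $5$ in (\ref{five}) has not been improved.

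\bigskip

Lower bounds for $\beta(X)$ come from families of pairwise intersecting balls, none of which contains the centre of another. By a theorem of J. Arias-de-Reyna, K. Ball and R. Villa \cite{ABV}, every norm admits such a family with $c\,(2/\sqrt3)^d$ members, and I. Talata \cite{Talata} constructed norms admitting $c\,7^{d/2}$. M. Nasz\'odi, J. Pach and K.J. Swanepoel \cite{NPS} proved that these families never have more than $\mathcal O(3^d d\log d)$ members. This controls the cliques in the intersection graph of the selected balls. However, it does not control the chromatic number, which is what $\beta(X)$ measures.

\bigskip

A similar gap occurs for the minimum-distance graph of a finite subset of $X$, in which two points are joined when they realise the least distance in the set. Its degrees are less than $3^d$, and its minimum degree can be as large as $(3^d-1)/2$, by an example of Talata (see \cite{NS}). Thus colouring by degrees gives a bound of order $3^d$ and nothing better, whereas the vertices of the cube need only $2^d$ colours. We refer to Section 4.3 of the survey \cite{Swanepoel} for this problem.

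\bigskip

In this paper we show that neither of these bounds has the correct exponential order. We will prove that
\begin{equation}\label{bases}
3\leq\liminf_{d\to\infty}\beta_d^{1/d}\leq\limsup_{d\to\infty}\beta_d^{1/d}\leq\frac{3+\sqrt{17}}2=3.561\ldots,
\end{equation}
and for certain norms arbitrarily close to the maximum norm we will determine $\beta(X)$ up to a polynomial factor. We do not find the exact exponential order of $\beta_d$, nor do we improve the known upper bounds in the Euclidean case.

\bigskip

The main step is to find a large, well separated subset of a given separated set $A$. It is a classical idea, used by R. Rado \cite{Rado} for a covering problem of Vitali type, to select the points lying near a random translate of a dense packing. The difficulty is that a general norm is not known to have any dense packing. We will use a dilate of $A$ itself in its place, and combine many random translates by the thinning procedure of B. Mat\'ern \cite{Matern}. For a suitable dilation factor, the only unknown quantity in the resulting estimate cancels. To pass to balls of different sizes, we group the radii in classes of ratio $1+\mathcal O(1/d)$, as was done in \cite{SteinStromberg}, \cite{NPS} and \cite{DallAra}.

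\bigskip

Section \ref{statements} gives the precise results, and Section \ref{notations} collects the notation and the auxiliary lemmas. Separated sets are treated in Section \ref{separated}, and the upper bounds for $\beta(X)$ are deduced in Section \ref{radii}. The lower bounds are proved in Section \ref{lower}.

\bigskip

\section{Statements of results}\label{statements}

Throughout, $X$ is a normed space of dimension $d$, and $C$ stands for an absolute constant. Our main result improves (\ref{five}) by an exponential factor.

\begin{teo}\label{main}
For every $X$,
\[
\beta(X)\leq C\,d^3\log^2(2d)\left(\frac{3+\sqrt{17}}2\right)^d.
\]
\end{teo}

Let $\delta(X)$ be the largest density of a packing of $X$ by translates of its unit ball. When this density is large, there is a better estimate.

\begin{teo}\label{dense}
For every $X$,
\[
\beta(X)\leq C\,d^3\log^2(2d)\,\frac{3^d}{\delta(X)}.
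\]
In particular, the covering theorem for cubes holds with $C\,d^3\log^2(2d)\,3^d$ families.
\end{teo}

In the opposite direction, we have a bound valid for all norms, the Euclidean one included.

\begin{prop}\label{two}
For every $X$ one has $\beta(X)\geq2^d$.
\end{prop}

The base $3$ in Theorem \ref{dense} cannot be lowered, even for small perturbations of the maximum norm $\|\cdot\|_\infty$. Together with Theorem \ref{main}, the next result gives (\ref{bases}).

\begin{teo}\label{three}
Let $d\geq2$ and $0<\varepsilon\leq1/d$. There is a norm on $\real^d$ satisfying $(1+\varepsilon)^{-1}\|x\|_\infty\leq\|x\|\leq(1+\varepsilon)\|x\|_\infty$ for which
\[
3^{d-1}\leq\beta(X)\leq C\,d^3\log^2(2d)\,3^d.
\]
\end{teo}

The upper bounds rest on a statement about point sets. We say that a set is \emph{$a$-separated} if the distances between its distinct points are at least $a$, and \emph{strictly $a$-separated} if they are greater than $a$. For $t\geq1$ let
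\[
\lambda(t)=\frac{t+1+\sqrt{t^2+6t+1}}2
\qquad\mbox{and}\qquad
\Lambda(t)=\min\left\{\lambda(t)^d,\ \frac{(t+1)^d}{\delta(X)}\right\}.
\]
Observe that $\lambda(1)=1+\sqrt2$ and $\lambda(2)=(3+\sqrt{17})/2$.

\begin{prop}\label{subset}
Let $t\geq1$. Every finite $1$-separated set $A\subset X$ has a strictly $t$-separated subset $I$ with
\[
\#I\geq\frac{\#A}{\e\,\Lambda(t)}.
\]
\end{prop}

Applying this repeatedly, we will obtain a partition.

\begin{teo}\label{partition}
Let $t\geq1$. Every $1$-separated subset of $X$, finite or not, is the union of at most $C\,d^2\log(2dt)\,\Lambda(t)$ strictly $t$-separated sets.
\end{teo}

For comparison, the greedy argument gives $(2t+1)^d$ sets, and $\lambda(t)<t+2$. The case $t=1$ concerns minimum-distance graphs.

\begin{teo}\label{graphs}
A minimum-distance graph on $n$ points of $X$ has an independent set with at least $\e^{-1}(1+\sqrt2)^{-d}\,n$ vertices, and its chromatic number is at most $C\,d^2\log(2d)\,(1+\sqrt2)^d$.
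\end{teo}

The same bounds hold for the contact graph of a finite packing by translates of any convex body $K$, as one sees by taking $K-K$ as the unit ball.

\bigskip

\section{Notations and technical lemmas}\label{notations}

We write $U$ for the open unit ball of $X$, $|E|$ for the Lebesgue measure of $E$, and $\#E$ for its cardinality. Sums of sets are Minkowski sums. If $P(L)$ is the largest cardinality of a $1$-separated subset of $[0,L]^d$, the packing density is
\begin{equation}\label{density}
\delta(X)=\limsup_{L\to\infty}\frac{P(L)\,|\frac12U|}{L^d}\in(0,1].
\end{equation}

The number $\lambda=\lambda(t)$ is the positive root of
\begin{equation}\label{quadratic}
\lambda^2=(t+1)\lambda+t,
\end{equation}
so that $\lambda(t)>t+1$. For $q\geq1$ we have $(q\lambda)^2-(qt+1)q\lambda-qt=(q^2-q)(\lambda+t)\geq0$, which shows that $\lambda(qt)\leq q\lambda(t)$. Consequently
\begin{equation}\label{Lambda}
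\Lambda(t)\geq(t+1)^d\qquad\mbox{and}\qquad\Lambda(qt)\leq q^d\Lambda(t).
\end{equation}

Our basic tool produces a separated subset of a set $A$ out of an auxiliary separated set $T$. No relation between $A$ and $T$ is assumed.

\begin{lema}\label{selection}
Let $s,t>0$, and let $A$ and $T$ be finite, nonempty subsets of $X$, with $T$ being $(t+2s)$-separated. Then $A$ has a strictly $t$-separated subset $I$ such that
\begin{equation}\label{selection.bound}
\#I\geq\frac{\#T\ |A+sU|}{\e\,|T+(t+s)U|}.
\end{equation}
\end{lema}

\begin{proof}
Enumerate $A$, and for $y\in A+sU$ let $\pi(y)$ be the first point of $A$ with $\|\pi(y)-y\|<s$. Set $W=T+(t+s)U$. Choose a bounded measurable set $\Omega\supset A+sU-T$ with $|\Omega|=n|W|$ for some integer $n\geq2$, and let $z_1,\dots,z_n$ be independent and uniformly distributed in $\Omega$. We say that a pair $(i,p)\in\{1,\dots,n\}\times T$ is \emph{good} if
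\[
z_i+p\in A+sU\qquad\mbox{and}\qquad\pi(z_i+p)\notin z_j+W\quad\mbox{for all }j\neq i.
\]

The first condition has probability $|A+sU|/|\Omega|$. Fix a value of $z_i$ for which it holds. The second condition then asks each of the other $n-1$ points to avoid the set $\pi(z_i+p)-W$, whose measure is $|\Omega|/n$. This has probability at least $(1-1/n)^{n-1}\geq1/\e$. The expected number of good pairs is therefore at least
\[
n\,\#T\,\frac{|A+sU|}{\e\,|\Omega|}=\frac{\#T\ |A+sU|}{\e\,|W|},
\]
and we fix $z_1,\dots,z_n$ giving at least this many.

Let $(i,p)$ and $(j,p')$ be distinct good pairs, and put $x=\pi(z_i+p)$ and $x'=\pi(z_j+p')$. If $i=j$, then $p\neq p'$ and
\[
\|x-x'\|>\|p-p'\|-2s\geq t.
\]
If $i\neq j$, then $x\notin z_j+W$, so that $\|x-z_j-p'\|\geq t+s$. Since $\|x'-z_j-p'\|<s$, we get $\|x-x'\|>t$ again. Hence the good pairs give distinct points of $A$, and these form the required set $I$.
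\end{proof}

We will also need three well-known facts. The first is that an $a$-separated subset $S$ of a ball of radius $R$ satisfies
\begin{equation}\label{volume}
\#S\leq(1+2R/a)^d,
\end{equation}
because the open balls of radius $a/2$ centred in $S$ are disjoint and lie in a ball of radius $R+a/2$.

The second is the bow-and-arrow inequality of \cite{FL}. Write $\hat y=y/\|y\|$. If $\|y\|\geq\|y'\|>0$, then
\begin{equation}\label{bow}
\|\hat y-\hat y'\|\geq1-\frac{\|y\|-\|y-y'\|}{\|y'\|}.
\end{equation}
This follows by taking norms in $y-y'=\|y'\|(\hat y-\hat y')+(\|y\|-\|y'\|)\hat y$.

The third is the usual covering by shifted grids from dimension theory.

\begin{lema}\label{grids}
Given $t>0$, there are families $\mathcal Q_0,\dots,\mathcal Q_d$ of subsets of $X$ which together cover $X$ and have the following properties. Each member lies in a ball of radius $d^2t/2$, and two points in different members of the same family are at distance greater than $t$.
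\end{lema}

\begin{proof}
Take coordinates with respect to an Auerbach basis, so that $\|x\|_\infty\leq\|x\|\leq d\|x\|_\infty$. The $d+1$ sets
\[
G_j=[jt,(j+1)t)+(d+1)t\,\mathbb Z,\qquad j=0,\dots,d,
\]
form a partition of $\real$. The complement of $G_j$ consists of half-open intervals of length $dt$, and points in different intervals differ by more than $t$. Let $\mathcal Q_j$ be the family of all products of $d$ such intervals. It has the two stated properties. Finally, the $d$ coordinates of a point $x$ miss at least one of the sets $G_j$, and for this $j$ the point belongs to a member of $\mathcal Q_j$.
\end{proof}

\bigskip

\section{Separated sets}\label{separated}

Here we prove Proposition \ref{subset} and Theorems \ref{partition} and \ref{graphs}.

\bigskip

We have no useful information about the volume $|A+sU|$ in (\ref{selection.bound}) when $s>1/2$. But if $T$ is a dilate of $A$, the denominator is also the volume of a neighbourhood of $A$, up to a known factor. Equation (\ref{quadratic}) is the condition for the two neighbourhoods to coincide.

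\begin{proof}[Proof of Proposition \ref{subset}]
We may assume that $A$ is nonempty. Let $I$ be a strictly $t$-separated subset of $A$ of the largest possible cardinality. Put $\lambda=\lambda(t)$ and $s=(\lambda-t)/2>0$. Then $t+2s=\lambda$, and by (\ref{quadratic})
\[
\lambda s=\frac{\lambda^2-t\lambda}2=\frac{\lambda+t}2=t+s.
\]
The set $T=\lambda A$ is $(t+2s)$-separated, and
\[
T+(t+s)U=\lambda\,(A+sU).
\]
So Lemma \ref{selection} gives
\[
\#I\geq\frac{\#A\ |A+sU|}{\e\,\lambda^d\,|A+sU|}=\frac{\#A}{\e\,\lambda^d}.
\]

For the other bound we take $s=1/2$, in which case $|A+sU|=\#A\,|\frac12U|$. Let $T=(t+1)S$, where $S$ is a $1$-separated subset of $[0,L]^d$ with $P(L)$ points. Then $T+(t+s)U\subset(t+1)([0,L]^d+U)$, and Lemma \ref{selection} yields
\[
\#I\geq\frac{\#A}{\e\,(t+1)^d}\,\frac{P(L)\,|\frac12U|}{|[0,L]^d+U|}.
\]
Letting $L\to\infty$ and using (\ref{density}), we arrive at $\#I\geq\delta(X)\,\#A/(\e\,(t+1)^d)$.
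\end{proof}

\begin{xrem}
When $t$ is an integer, the set $\{0,\dots,t\}^d$ has diameter $t$ in the maximum norm. Thus no base smaller than $t+1$ is possible in Proposition \ref{subset}. We do not know whether $\lambda(t)$ can be replaced by $t+1$ for all norms. For $t=2$, this would show that $\beta_d^{1/d}\to3$.
\end{xrem}

For the covering theorem we need a form of Theorem \ref{partition} in which some colours are forbidden at each point. It is essential that the number of forbidden colours is added to $\Lambda(t)$ and does not multiply it.

\begin{lema}\label{lists}
Let $t\geq1$, let $h\geq0$ be an integer, and set
\[
\ell=1+\left\lfloor2\,\e\,d\,\Lambda(t)\log(1+d^2t)\right\rfloor,\qquad N=(d+1)(2h+\ell).
\]
Suppose that $S\subset X$ is $1$-separated and that a set $F(x)$ of at most $h$ integers is given for each $x\in S$. Then $S$ can be coloured with the colours $1,\dots,N$ in such a way that no $x$ receives a colour from $F(x)$ and every colour class is strictly $t$-separated.
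\end{lema}

\begin{proof}[Proof that Lemma \ref{lists} implies Theorems \ref{partition} and \ref{graphs}]
Theorem \ref{partition} is the case $h=0$. For Theorem \ref{graphs}, dilate the set so that its least distance is $1$. The strictly $1$-separated subsets are then the independent sets of the graph, and it is enough to take $t=1$ in Proposition \ref{subset} and Theorem \ref{partition}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lists}]
Assign each point of $S$ to one member of one of the families $\mathcal Q_j$ of Lemma \ref{grids} that contains it. This divides $S$ into pieces, and by (\ref{volume}) each piece has at most $M=(1+d^2t)^d$ points. Split the colours into $d+1$ palettes of size $2h+\ell$, and reserve the $j$th palette for the pieces coming from $\mathcal Q_j$. Points in different pieces with the same palette are at distance greater than $t$. Hence the pieces can be coloured independently.

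We colour a piece in at most $\ell$ steps, using a new colour from its palette at each step. Let $E\neq\emptyset$ be the set of its points that are uncoloured before a given step. At least $2h+1$ colours of the palette are still unused, and each point of $E$ forbids at most $h$ of them. By averaging, some unused colour is allowed at no fewer than half of the points of $E$. Proposition \ref{subset}, applied to these points, gives a strictly $t$-separated set with at least $\#E/(2\e\Lambda(t))$ elements, and we give it this colour.

After $\ell$ steps the number of uncoloured points in the piece is at most
\[
M\left(1-\frac1{2\e\Lambda(t)}\right)^\ell\leq M\exp\left(-\frac\ell{2\e\Lambda(t)}\right)<1,
\]
because $\ell>2\e\Lambda(t)\log M$. So the whole piece has been coloured.
\end{proof}

\bigskip

\section{Balls of different radii}\label{radii}

Theorems \ref{main} and \ref{dense} together amount to the inequality
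\begin{equation}\label{goal}
\beta(X)\leq C\,d^3\log^2(2d)\,\Lambda(2),
\end{equation}
which we now prove. Balls of almost equal radii will be handled by Lemma \ref{lists}, those of moderately different radii will receive different palettes, and much larger balls will only contribute forbidden colours.

\bigskip

Let $A\subset X$ be nonempty, let $r:A\to(0,\infty)$ be bounded, and abbreviate $B_x=B(x,r(x))$. Set
\[
\eta=\frac1{4d},\qquad q=1+\eta,\qquad\rho_k=q^{-k}\sup_Ar.
\]
Then $A$ is the disjoint union of the sets
\[
A_k=\{x\in A:\rho_k<r(x)\leq q\rho_k\},\qquad k=1,2,\dots
\]
Recursively, let $S_k$ be a maximal $\rho_k$-separated subset of
\[
A_k\setminus\bigcup_{j<k}\ \bigcup_{y\in S_j}B_y.
\]
By maximality, each point of this last set is at distance less than $\rho_k$ from some $y\in S_k$, and so it belongs to $B_y$. Therefore the balls $B_y$ with $y\in\bigcup_kS_k$ cover $A$.

If $y\in S_j$ and $y'\in S_k$ with $j<k$, then $y'\notin B_y$ and $r(y)>\rho_j\geq r(y')$. This means that
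\begin{equation}\label{different}
\|y-y'\|>\max\{r(y),r(y')\}\qquad\mbox{for }y\in S_j,\ y'\in S_k,\ j\neq k.
\end{equation}
Let $m$ be the least integer with $q^{1-m}\leq\eta$. Since $\log q\geq\eta/2$, we have
\begin{equation}\label{m}
m\leq2+8d\log(4d).
\end{equation}

The next lemma, proved at the end of the section, shows that few of the much larger balls can meet a given one. It adapts an argument of \cite{FL} and \cite{NPS}.

\begin{lema}\label{large}
For each $x\in S_k$, there are at most $2\cdot3^d$ points $y\in\bigcup_{j\leq k-m}S_j$ with $B_y\cap B_x\neq\emptyset$.
\end{lema}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dense}]
Let $N$ be the number in Lemma \ref{lists} for $t=2q$ and $h=2\cdot3^d$. By (\ref{Lambda}) we have $h\leq2\Lambda(2)$ and $\Lambda(2q)\leq\e^{1/4}\Lambda(2)$, so that
\begin{equation}\label{N}
N\leq C\,d^2\log(2d)\,\Lambda(2).
\end{equation}

Fix $i\in\{1,\dots,m\}$. We colour the sets $S_i,S_{i+m},S_{i+2m},\dots$ in this order, all with the colours $1,\dots,N$. When $S_k$ is reached, define $F(x)$ for $x\in S_k$ as the set of colours of those points $y$ in the earlier sets of the sequence for which $B_y$ meets $B_x$. Lemma \ref{large} says that $\#F(x)\leq h$. We may thus colour $S_k$ by applying Lemma \ref{lists} to the $1$-separated set $\rho_k^{-1}S_k$.

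Two distinct points $x,x'\in S_k$ with the same colour satisfy
\[
\|x-x'\|>2q\rho_k\geq r(x)+r(x'),
\]
and their balls are disjoint. Two points with the same colour in different sets of the sequence also have disjoint balls, by the definition of $F$. So each $i$ contributes $N$ families of pairwise disjoint balls, and these $mN$ families cover $A$. Now (\ref{goal}) follows from (\ref{m}) and (\ref{N}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
After a translation we may suppose that $x=0$. Let $Y$ be the set of points to be counted. If $y\in Y\cap S_j$, then $r(x)\leq q\rho_k\leq q^{1-m}\rho_j\leq\eta\rho_j$. Also, $B_y$ meets $B_x$ and does not contain $x$. Hence
\begin{equation}\label{position}
\rho_j<r(y)<\|y\|\leq r(y)+r(x)\qquad\mbox{and}\qquad r(x)\leq\eta\rho_j<\eta\|y\|.
\end{equation}

Take distinct points $y\in Y\cap S_j$ and $y'\in Y\cap S_{j'}$, named so that $\|y\|\geq\|y'\|$. We claim that
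\begin{equation}\label{claim}
\|y\|-\|y-y'\|\leq2\eta\|y'\|.
\end{equation}
If $j\neq j'$, then (\ref{different}) and (\ref{position}) show that
\[
\|y\|-\|y-y'\|\leq\|y\|-r(y)\leq r(x)\leq\eta\|y'\|.
\]
If $j=j'$, then $\|y-y'\|\geq\rho_j$, and
\[
\|y\|-\|y-y'\|\leq q\rho_j+r(x)-\rho_j\leq2\eta\rho_j\leq2\eta\|y'\|.
\]
This proves (\ref{claim}).

By (\ref{bow}), the unit vectors $\hat y$, $y\in Y$, are distinct and $(1-2\eta)$-separated. From (\ref{volume}) and Bernoulli's inequality we conclude that
\[
\#Y\leq\left(1+\frac2{1-2\eta}\right)^d\leq\frac{3^d}{(1-2\eta)^d}\leq\frac{3^d}{1-2\eta d}=2\cdot3^d.\qedhere
\]
\end{proof}

\bigskip

\section{Lower bounds}\label{lower}

Both lower bounds use balls of radius $1$. If $A$ is strictly $1$-separated and $r\equiv1$, each point of $A$ is covered only by its own ball, so no ball can be left out in (\ref{cover}). Two closed unit balls are disjoint precisely when their centres are at distance greater than $2$. Therefore
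\begin{equation}\label{union}
\mbox{$A$ is the union of $\beta(X)$ strictly $2$-separated sets.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{two}]
Let $P'(L)$ be the largest cardinality of a strictly $1$-separated subset of $[0,L]^d$. By dilation, a strictly $2$-separated subset of $[0,2L]^d$ has at most $P'(L)$ points. So (\ref{union}) implies $P'(2L)\leq\beta(X)P'(L)$, and by iteration
\[
P'(2^k)\leq\beta(X)^kP'(1).
\]
Considering a fixed, sufficiently coarse grid, we see that $P'(2^k)\geq c\,2^{kd}$, with $c>0$ independent of $k$. It remains to take $k$th roots and let $k\to\infty$.
\end{proof}

In the maximum norm, the distances between the points of $\{-1,0,1\}^{d-1}$ are $1$ and $2$. To prove Theorem \ref{three}, we use the last coordinate to make the short distances greater than $1$ without letting the long ones exceed $2$. Each point is moved at its own scale.

\begin{proof}[Proof of Theorem \ref{three}]
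Let $n=3^{d-1}$, and enumerate $\{-1,0,1\}^{d-1}$ as $a_1,\dots,a_n$. For $k=1,\dots,n$ put
\[
u_k=5^{k-n-1}\varepsilon,\qquad w_k=1+\tfrac52u_k^2,\qquad p_k=\big((1-u_k^2)\,a_k,\ u_k\big)\in\real^{d-1}\times\real.
\]
Consider the linear functionals
\[
f_{k,i,\sigma}(x)=\sigma x_i+5u_kx_d,\qquad1\leq k\leq n,\quad1\leq i\leq d-1,\quad\sigma=\pm1,
\]
and define a norm by
\[
\|x\|=\max\left\{|x_d|,\ \max_{k,i,\sigma}\frac{|f_{k,i,\sigma}(x)|}{w_k}\right\}.
\]
We have $\max_\sigma|f_{k,i,\sigma}(x)|=|x_i|+5u_k|x_d|$, with $5u_k\leq\varepsilon$ and $1\leq w_k\leq1+\varepsilon$. It follows that $(1+\varepsilon)^{-1}\|x\|_\infty\leq\|x\|\leq(1+\varepsilon)\|x\|_\infty$.

First we check that the set $A=\{p_1,\dots,p_n\}$ has diameter at most $2$. Let $f=f_{k,i,\sigma}$. For every $j$,
\[
-1\leq f(p_j)\leq1-u_j^2+5u_ku_j.
\]
The right-hand side is at most $1+5u_k^2$ when $j\leq k$. When $j>k$ it is at most $1$, since then $5u_k\leq u_j$. So $f(A)$ lies in an interval of length $2+5u_k^2=2w_k$. As the last coordinates of the points of $A$ lie in $(0,1)$, the diameter is at most $2$.

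Next we check that $A$ is strictly $1$-separated. Given $j<k$, choose a coordinate $i$ in which $a_k$ and $a_j$ differ, and let $\sigma$ be the sign of the $i$th coordinate of $a_k-a_j$. Using $u_j\leq u_k/5$, we find that
\begin{align*}
f_{k,i,\sigma}(p_k-p_j)&\geq1-u_k^2-u_j^2+5u_k(u_k-u_j)\\
&\geq1+\left(3-\tfrac1{25}\right)u_k^2>w_k.
\end{align*}
Thus $\|p_k-p_j\|>1$.

A strictly $2$-separated subset of $A$ has at most one point, and (\ref{union}) gives $\beta(X)\geq n=3^{d-1}$.

For the upper bound, notice that the grid $(1+\varepsilon)\mathbb Z^d$ is $1$-separated and that $\frac12U$ contains an open cube of side $(1+\varepsilon)^{-1}$. By (\ref{density}),
\[
\delta(X)\geq(1+\varepsilon)^{-2d}\geq\e^{-2},
\]
and Theorem \ref{dense} completes the proof.
\end{proof}

\bigskip

\end{document}
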